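\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ld}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ho}{\mathring{\mathbf h}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Second eigenvalue of Paneitz operators]{The second eigenvalue of Paneitz operators on submanifolds of low dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Li bounded the second eigenvalue of the Paneitz operator of a compact submanifold of dimension $n\ge7$ in a space form, and asked whether their sharp estimate holds for $3\le n\le6$. We show that its exact range is $n\ge4$ in Euclidean space and in the sphere, and $n\ge7$ in hyperbolic space. For $n=4,5,6$ it fails in hyperbolic space with any constant in front of the mean curvature term.
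\end{abstract}
\maketitle

\section{Introduction}

Let $M^n$ be a compact connected manifold without boundary, immersed in the simply connected space form $R^{n+p}(c)$ of curvature $c\in\{0,1,-1\}$. Denote by $H$ its mean curvature vector and by $V(M)$ its volume. The first nonzero eigenvalue of the Laplacian satisfies
\[
\lambda_1V(M)\le n\int_M(|H|^2+c).
\]
This is due to Reilly \cite{Re} in Euclidean space and to El Soufi and Ilias \cite{EI92} in hyperbolic space. Using the conformal test functions of Li and Yau \cite{LY}, El Soufi and Ilias \cite{EI00} extended it to the second eigenvalue of Schr\"odinger operators.

For $n\ge3$, the operator of Paneitz \cite{Pa} and Branson \cite{Br} is
\[
Pu=\Delta^2u-\dv(\mathcal T\nabla u)+\frac{n-4}2Qu,\qquad
\mathcal T=\frac{(n-2)^2+4}{2(n-1)(n-2)}Rg-\frac4{n-2}Ric,
\]
where
\begin{equation}\label{Q}
Q=\frac{n^2-4}{8n(n-1)^2}R^2-\frac2{(n-2)^2}\Big|Ric-\frac Rng\Big|^2-\frac{\Delta R}{2(n-1)}.
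\end{equation}
It is conformally covariant: $P_{e^{2v}g}u=e^{-\frac{n+4}2v}P_g(e^{\frac{n-4}2v}u)$. We list its eigenvalues with multiplicity as $\ld_1\le\ld_2\le\cdots$. Chen and Li \cite{CL} proved that for $n\ge7$
\begin{equation}\label{main}
\ld_2V(M)\le\frac12n(n^2-4)\int_M(|H|^2+c)^2+\frac{n-4}2\int_MQ,
\end{equation}
and asked whether this remains true for $3\le n\le6$. For $n=4$ and $c\ge0$ it follows from their paper \cite{CL4}, which Cheng \cite{Ch} strengthened to an estimate involving four eigenvalues. For $n\ge5$ and $c\ge0$, Cheng also estimated the gaps $\ld_{j+1}-\ld_1$, by quantities which contain the first eigenfunction and its gradient.

Our purpose is to decide all the remaining pairs $(n,c)$. The first result is affirmative.

\begin{thm}\label{thm1}
Let $n=5$ or $6$, and let $c=0$ or $1$. Then every compact submanifold $\phi:M^n\to R^{n+p}(c)$ satisfies \eqref{main}. Equality holds exactly when $\phi(M)$ is an $n$-dimensional geodesic sphere.
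\end{thm}

In every other case left open, the answer is negative.

\begin{thm}\label{thm2}
{\rm(i)} For $n=3$ and each $c$, inequality \eqref{main} fails for a flat torus in $R^6(c)$.

{\rm(ii)} Let $n=4,5$ or $6$. There is an integer $p$ such that, for every $A>0$, some compact embedded submanifold $M^n\subset\mathbb H^{n+p}(-1)$ satisfies
\begin{equation}\label{fail}
\ld_2V(M)>A\int_M(|H|^2-1)^2+\frac{n-4}2\int_MQ .
\end{equation}
\end{thm}

Combined with \cite{CL,CL4}, the two theorems give the exact range.

\begin{cor}
Let $n\ge3$. Inequality \eqref{main} holds for all compact $n$-dimensional submanifolds, of arbitrary codimension, if and only if $n\ge4$ when $c=0,1$, and if and only if $n\ge7$ when $c=-1$.
\end{cor}

Theorem \ref{thm1}, formula \eqref{Q} and the bound $R\le n(n-1)(|H|^2+c)$ also yield the following.

\begin{cor}
If $n=5,6$, $c=0,1$ and $R\ge0$, then
\[
\ld_2V(M)\le\frac1{16}n(n+4)(n^2-4)\int_M(|H|^2+c)^2,
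\]
with equality exactly for geodesic spheres.
\end{cor}

\begin{rem}
For $n=6$ we keep the conformal test functions of \cite{CL} and add a weighted Minkowski formula. For $n=5$ we use a test map which is not conformal. The examples in Theorem \ref{thm2}(ii) use Nash's embedding theorem and have large codimension. We do not determine the least codimension in which \eqref{main} fails.
\end{rem}

\section{Some lemmas}

Let $\ho$ be the trace-free second fundamental form. The Gauss equation gives
\begin{equation}\label{Gauss}
\begin{aligned}
Ric&=(n-1)(|H|^2+c)g+(n-2)\langle H,\ho\rangle-\ho^2,\\
R&=n(n-1)(|H|^2+c)-|\ho|^2,
\end{aligned}
\end{equation}
where $(\ho^2)_{ij}=\sum_k\langle\ho_{ik},\ho_{kj}\rangle$. For $a\ge1$ define
\[
X_a:\R^N\to\mathbb S^N,\qquad X_a(x)=\frac{(2|x|^{a-1}x,\ 1-|x|^{2a})}{1+|x|^{2a}} .
\]
This map is Lipschitz and extends to a homeomorphism from $\R^N\cup\{\infty\}$ onto $\mathbb S^N$. The first lemma is the balancing argument of Hersch \cite{He} and Li--Yau \cite{LY}. We give the proof because the first eigenfunction of $P$ may change sign.

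\begin{lem}\label{balance}
Let $\phi:M\to\R^N$ be an immersion and let $u_1$ be a continuous function with $\int_Mu_1\ne0$. Then $\int_MX_a((\phi-b)/\lambda)\,u_1=0$ for some $b\in\R^N$ and $\lambda>0$.
\end{lem}

\begin{proof}
Normalize $\int u_1=1$ and call the integral $\Psi(b,\lambda)$. By dominated convergence, $\Psi$ extends continuously to $\lambda=0$ with the value $X_a(\infty)$. Consider the boundary of the half-ball $\{|b|^2+\lambda^2\le L^2,\ \lambda\ge0\}$. On it, $\Psi-X_a(-b/\lambda)\to0$ uniformly as $L\to\infty$, where $b/0=\infty$. Indeed, if $\lambda\ge\sqrt L$ this follows from the Lipschitz bound, and otherwise both terms are close to $X_a(\infty)$. The map $X_a(-b/\lambda)$ has degree $\pm1$ on this boundary, so $\Psi$ vanishes inside.
\end{proof}

Dimension five rests on an algebraic inequality. For $|z|\le\sqrt2$ put $\sigma=1-z^2/2$ and define the $C^1$ function
\[
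m(z)=\begin{cases}31-36z+9z^2+z^3,&z\ge0,\\31-36z+5z^2+3z^3,&z\le0.\end{cases}
\]
Set $k=m-10\sigma(2-z)$ and $J=-2m'-54-2z+16z^2$. Explicitly,
\[
\begin{array}{lll}
k=(1-z)^2(11-4z),&J=18-38z+10z^2&(z\ge0),\\
k=11-26z+15z^2-2z^3,\quad&J=18-22z-2z^2\quad&(z\le0).
\end{array}
\]
In particular $k\ge0$.

\begin{lem}\label{alg}
Let $h\ge0$, $0\le t\le1$, $x=\sqrt{1-t}$, and
\[
\Gamma=\tfrac{155}2-\tfrac{39}2t+4t^2,\qquad \Omega=5k+10\sigma(2-z)t\ge0 .
\]
Then
\[
F:=\tfrac{105}2h^4-\sigma\Gamma h^2-\Omega hx+k(5-4t)+\sigma\big[25+Jt-(5-4z)t^2\big]\ge0 .
\]
\end{lem}

\begin{proof}
Put $J_1=J-\frac12+10z$. The value of $F$ at $h=1$ is
\begin{equation}\label{Fstar}
F_*=\tfrac{105}4z^2+k(5-4t-5x)+\sigma t\big[J_1+10(2-z)(1-x)-(9-4z)t\big].
\end{equation}

\emph{Case 1: $z\ge0$.} Use $hx\le\frac12(h^2+1-t)$ and minimize over $h^2\in\R$. This gives
\[
F\ge\tfrac{105}4z^2+(\sigma J_1-\tfrac32k)t+\sigma(1-z)t^2-\tfrac1{210}\big[d+\sigma t(b-4t)\big]^2,
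\]
where $b=\frac{19}2+5z$, $d=65z-\frac{35}4z^2+10z^3$ and
\[
\sigma J_1-\tfrac32k=1+11z-\tfrac{109}4z^2+20z^3-5z^4 .
\]
Note that $60z\le d\le73z$. Expand the square and use $\sigma^2(b-4t)^2\le\sigma b^2$. The resulting coefficient of $t^2$ is $\frac\sigma{210}[210(1-z)+8d-b^2]\ge0$. Dropping this term, we get $F\ge(1-t)F_0+tF_1$, where
\[
F_0=\tfrac{105}4z^2-\tfrac{d^2}{210}\ge0,\qquad F_1=F_0+\sigma J_1-\tfrac32k-\tfrac{\sigma bd}{105}.
\]
Furthermore,
\begin{align*}
672F_1&=672+3440z-15740z^2+18728z^3-7311z^4+724z^5-160z^6\\
&=\tfrac{(4z-3)^2}{256}\big[(15733+139412z-103920z^2)+z^3(7744-2560z)\big]+\tfrac{30435+3524z}{256}.
\end{align*}
Both expressions in parentheses inside the square bracket are positive on $[0,\sqrt2]$. Hence $F\ge0$.

\emph{Case 2: $z=-\zeta\le0$.} Write $x=1-\xi$ and $h=1+s$, so that $t=\xi(2-\xi)$. Define
\[
\begin{array}{ll}
L=96+142\zeta+36\zeta^2-4\zeta^3,\quad&C=122+384\zeta+275\zeta^2+48\zeta^3-4\zeta^4,\\
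B=260-5\zeta+20\zeta^2,&D=172+220\zeta+119\zeta^2+40\zeta^3,\\
K=950+155\zeta^2.
\end{array}
\]
The bracket in \eqref{Fstar} equals $J_1+(2+2\zeta)\xi+(9+4\zeta)\xi^2$. Its product with $t$ is at least $J_1t+(4+4\zeta)\xi^2$. Since
\[
8\sigma J_1-12k=2(2-3\zeta)^2-2\zeta L,\qquad 16k-4\sigma(J_1-4-4\zeta)=C,
\]
we obtain
\begin{equation}\label{F2}
4F_*\ge105\zeta^2-2L\zeta\xi+C\xi^2 .
\end{equation}
Next,
\begin{equation}\label{F3}
F=F_*+2s\Xi+s^2\big[\tfrac{105}2(h^2+2h+3)-\sigma\Gamma\big],\qquad \Xi=105-\sigma\Gamma-\tfrac12\Omega x,
\end{equation}
and
\[
4\Xi=-B\zeta+\xi\Big\{10k+4\sigma\big[19-\tfrac{11}2\xi+6\xi^2-4\xi^3-5\zeta(2-\xi)(1-\xi)\big]\Big\}.
\]
The last square bracket lies between $\frac{31}2-10\zeta$ and $19$. Therefore
\begin{equation}\label{F4}
\tfrac14(D\xi-B\zeta)\le\Xi\le(47+115\zeta)\xi-64\zeta .
\end{equation}

We claim that
\[
\mathcal M=\begin{pmatrix}105&-B&-L\\-B&K&D\\-L&D&C\end{pmatrix}
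\]
is positive definite. Its second leading minor is $32150+2600\zeta+5850\zeta^2+200\zeta^3-400\zeta^4>0$, and
\begin{align*}
\tfrac15\det\mathcal M={}&129404+466672\zeta-73490\zeta^2+50976\zeta^3+69497\zeta^4\\
&-98128\zeta^5-12256\zeta^6+12960\zeta^7-1456\zeta^8 .
\end{align*}
This is positive, because $\zeta^2\le\frac12(\zeta+\zeta^3)$, $\zeta^5\le4\zeta$, $\zeta^6\le2\zeta^4$ and $\zeta^8\le4\zeta^4$. The claim follows. By \eqref{F2} it implies $4F_*\ge C(\xi-\xi_1)^2$, where $\xi_1=L\zeta/C$.

If $s\ge0$, then \eqref{F2}--\eqref{F4} and $\Gamma\le\frac{155}2$ give $4F\ge(\zeta,s,\xi)\mathcal M(\zeta,s,\xi)^T\ge0$. If $s<0$ and $\Xi\le0$, then \eqref{F3} gives $F\ge F_*\ge0$.

Finally let $\Xi>0$. Using $h\le\frac12(1+h^2)$ and minimizing over $h^2$, we find $F\ge F_*-\Xi^2/210$. From $L\le96+186\zeta$ and $C\ge122+384\zeta+275\zeta^2$ we have
\[
(47+115\zeta)L\le64C,\qquad 4(47+115\zeta)^2\le210C .
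\]
The first inequality and \eqref{F4} give $0<\Xi\le(47+115\zeta)(\xi-\xi_1)$. The second then gives $\Xi^2/210\le F_*$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Composing with $\mathbb S^{n+p}\subset\R^{n+p+1}$ changes $|H|^2$ into $|H|^2+1$, so we may assume $c=0$. Let $u_1$ be a first eigenfunction of $P$. If $\int u_1=0$, the constant test function gives $\ld_2V(M)\le\frac{n-4}2\int Q$. Then \eqref{main} is strict, because $H\not\equiv0$.

Suppose $\int u_1\ne0$. Take $a=1$ if $n=6$ and $a=\sqrt2$ if $n=5$. Inequality \eqref{main} is invariant under translations and dilations. By Lemma \ref{balance} we may thus assume that the components of $X=X_a\circ\phi$ are orthogonal to $u_1$. Put $r=|\phi|$. Near the finite set $\{r=0\}$ we have $|\nabla^2X|=O(r^{a-2})$, so $X\in H^2$. Summing the Rayleigh inequalities for the components gives
\begin{equation}\label{Ray}
\ld_2V(M)\le\int_M\mathcal E+\frac{n-4}2\int_MQ,\qquad
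\mathcal E=|\Delta X|^2+\sum_\alpha\mathcal T(\nabla X^\alpha,\nabla X^\alpha).
\end{equation}
Write $\phi=\phi^\top+\phi^\perp$, and recall that $\dv\phi^\top=n+n\langle H,\phi\rangle$.

\smallskip
\emph{The case $n=6$.} Here $X$ is conformal, with factor $f=2/w$, where $w=1+r^2$. For a conformal map with factor $f$, the computation in \cite[(3.2)--(3.6)]{CL}, which does not use $n\ge7$, gives
\[
\int\mathcal E=\int n^2f^2|H|^2+2(n+2)|\nabla f|^2+\frac{n^2-2n-4}{2(n-1)}Rf^2 .
\]
By \eqref{Gauss}, this equals $\int96f^2|H|^2+16|\nabla f|^2-2f^2|\ho|^2$. Put $h=|H|/f$ and $x=|\phi^\perp|$. Since $\nabla f=-f^2\phi^\top$ and $|\phi^\top|^2=w-1-x^2$,
\begin{align*}
f^{-4}\Big[|H|^4&-f^2|H|^2-\tfrac16|\nabla f|^2+\tfrac16\dv\big((f^2+f^3)\phi^\top\big)\Big]\\
&\ge h^4-h^2-\frac{w+2}2hx+\frac{w+4}6x^2+\frac{w^2+8}{12}\\
&\ge\frac{w^2+8}{12}-\frac14\Big(1+\frac{3(w+2)^2}{8(w+4)}\Big)^2
=\frac{(w-2)^2(37w^2+300w+596)}{768(w+4)^2}\ge0 .
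\end{align*}
In the second step we minimized over $x$ and then over $h^2$. Integration yields
\begin{equation}\label{six}
\int\mathcal E\le96\int|H|^4-2\int f^2|\ho|^2 .
\end{equation}

\emph{The case $n=5$.} Write $X=(\sin\theta\,\phi/r,\cos\theta)$ with $\tan(\theta/2)=r^{\sqrt2}$. Put
\[
z=\sqrt2\cos\theta,\quad\sigma=\sin^2\theta,\quad t=|\nabla r|^2,\quad h=r|H|,\quad y=-\langle H,\phi\rangle .
\]
Then $r\,d\theta/dr=\sqrt2\sin\theta$, $r\,dz/dr=-2\sigma$ and $|y|\le h\sqrt{1-t}$. Moreover,
\[
\langle dX,dX\rangle=\sigma r^{-2}(g+dr\otimes dr),\qquad r^2\Delta\log r=5-5y-2t .
\]
The components of $r^2\Delta X$ along $X$ and along $\pa_\theta X$ are
\[
-\sigma(5+t)\qquad\text{and}\qquad\tfrac{\sin\theta}{\sqrt2}\big[10-10y-4t+z(3t-5)\big].
\]
The rest of $r^2\Delta X$ is the part of $\sin\theta\,[5rH-(2-2z)\nabla r]$ orthogonal to $\phi$. Its squared length is $\sigma[25h^2+(2-2z)^2t-(5y+(2-2z)t)^2]$. Adding the three squares, we get
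\[
r^4|\Delta X|^2=\sigma\big[E_0-10(2-z)(5-t)y+25y^2+25h^2\big],
\]
where
\[
E_0=25(3-2z)-(26-42z+16z^2)t+(5-4z)t^2 .
\]

By \eqref{Gauss},
\[
\mathcal T=\big(\tfrac{11}2|H|^2-\tfrac{13}{24}|\ho|^2\big)g-4\langle H,\ho\rangle+\tfrac43\ho^2 .
\]
As $\ho$ is trace-free, $|\ho(e,e)|^2\le\ho^2(e,e)\le\frac45|\ho|^2$ for unit vectors $e$. Hence
\begin{align*}
\operatorname{tr}\mathcal T+\mathcal T(\nabla r,\nabla r)
&\le\tfrac{11}2(5+t)|H|^2+\tfrac8{\sqrt5}t|H||\ho|-\big(\tfrac{11}8-\tfrac{21}{40}t\big)|\ho|^2\\
&\le\big(\tfrac{11}2(5+t)+4t^2\big)|H|^2-\tfrac1{20}|\ho|^2 .
\end{align*}
We also have
\[
r^4\dv\big(m(z)r^{-4}\phi^\top\big)=m(5-5y-4t)-2\sigma m't .
\]
When these formulas are combined, the terms containing $y$ are $-\Omega y-25\sigma y^2$. They are at least $-\Omega h\sqrt{1-t}-25\sigma h^2(1-t)$. Lemma \ref{alg} therefore gives
\[
r^4\Big[\tfrac{105}2|H|^4-\mathcal E-\frac{\sigma|\ho|^2}{20r^2}+\dv\big(mr^{-4}\phi^\top\big)\Big]\ge F\ge0 .
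\]
The vector field is $O(r^{-3})$ and $n=5$, so its divergence has integral zero. Thus
\begin{equation}\label{five}
\int\mathcal E\le\frac{105}2\int|H|^4-\frac1{20}\int\frac{\sigma}{r^2}|\ho|^2 .
\end{equation}

Now \eqref{Ray}, \eqref{six} and \eqref{five} prove \eqref{main}. Equality forces $\ho\equiv0$, so that $\phi(M)$ is a round sphere. Conversely, a round sphere has $\ld_2=\frac1{16}n(n+4)(n^2-4)|H|^4$ and $Q=\frac18n(n^2-4)|H|^4$, and gives equality. \qed

\section{Some lemmas for hyperbolic space}

From now on $\pa$ denotes Euclidean differentiation. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac1{20}]$ and $\chi=0$ on $[\frac1{10},\infty)$. For a large integer $\ell$, let $\T=\R^n/\ell\mathbb Z^n$. Its standard isometric embedding in $\R^{2n}$ has constant squared mean curvature $H_0^2=4\pi^2/(n\ell^2)$.

We shall use the following extension property. A function $u\in H^2(B_{2s}\setminus B_s)$ has an extension $\tilde u\in H^2(B_{2s})$, linear in $u$, with
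\begin{equation}\label{ext}
\|\pa^2\tilde u\|_{L^2}\le C(n)\|\pa^2u\|_{L^2}.
\end{equation}
To obtain it, rescale to $s=1$, subtract the nearest affine function, extend, and add the affine function back.

\subsection{Construction of immersions}
The next two lemmas use the spirals of Nash \cite{Na54}. For an immersion $x:M\to\R^N$ with induced metric $\gamma$, and for $g=\varphi^{4/(n-2)}\gamma$, put
\[
S=\varphi^{-\frac{n+2}{n-2}}\Big(|H_x|^2\varphi-\frac4{n(n-2)}\Delta_\gamma\varphi\Big),\qquad S_+=\max(S,0).
\]

\begin{lem}\label{lift}
If
\begin{equation}\label{fail2}
\ld_2(g)V(M,g)>A\int_MS_+^2\,dv_g+\frac{n-4}2\int_MQ_g\,dv_g,
\end{equation}
then some embedding of $M$ in $\mathbb H^{3N+1}(-1)$ satisfies \eqref{fail}.
\end{lem}

\begin{proof}
Let $b$ be a smooth positive function. Append to $x$ the coordinates $\lambda^{-2}b\cos\lambda x^i$ and $\lambda^{-2}b\sin\lambda x^i$, $1\le i\le N$. The induced metric becomes $(1+\lambda^{-2}b^2)\gamma+N\lambda^{-4}db^2$, which tends smoothly to $\gamma$ as $\lambda\to\infty$. The squared mean curvature tends uniformly to $|H_x|^2+n^{-2}b^2\sum_i|\nabla x^i|^4$. So we can add any smooth positive function to $S$, up to an arbitrarily small error. Approximating $S_+-S$, we obtain an immersion $x$ in $\R^{3N}$ for which \eqref{fail2} holds with $S^2$ in place of $S_+^2$.

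Put $v=\varphi^{-2/(n-2)}$. By \eqref{Gauss} and the conformal law for scalar curvature, $n(n-1)S=R_g+v^2|\ho_x|^2$. Consider $(x,\ep v)$ in the upper half-space model, with induced metric $g_\ep$. As $\ep\to0$ we have $\ep^2g_\ep\to g$ smoothly. The conformal invariance of $|\ho|^2g$ gives $\ep^{-2}|\ho|^2\to v^2|\ho_x|^2$. Hence $\ep^{-2}(|H|^2-1)\to S$ uniformly, by \eqref{Gauss}. The three terms of \eqref{fail} scale in the same way, so \eqref{fail} holds for small $\ep$. A generic small perturbation is an embedding.
\end{proof}

\begin{lem}\label{nash}
Suppose an open subset $U$ of a compact manifold $(M^n,\gamma)$ is isometric to an open subset of $\T$, and let $K\subset U$ be compact. There are immersions $x_j:M\to\R^{N(n)}$ and a smooth function $v\ge0$, vanishing near $K$, such that:
\begin{enumerate}
\item $x_j$ is the standard embedding of $\T$ near $K$;
\item the induced metrics $\gamma_j$ converge smoothly to $(1+v)\gamma$;
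\item $|H_{x_j}|\to\infty$ locally uniformly on $\{v>0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth map $x_0:M\to\R^{2n}$ which is the standard embedding on a neighbourhood $U'$ of $K$. Choose a smooth function $b$ equal to $0$ near $K$ and to $1$ off $U'$. For a large constant $B$, the tensor $\gamma'=(1+B)\gamma-dx_0^2$ is a metric, and $dx_0^2+b^2\gamma'=(1+Bb^2)\gamma$. By \cite{Na56}, $\gamma'=\sum_i(d\xi^i)^2$, with a number of smooth functions $\xi^i$ depending only on $n$. Take
\[
x_j=\big(x_0,\ j^{-1}b\cos j\xi^i,\ j^{-1}b\sin j\xi^i\big),\qquad v=Bb^2 .
\]
Then $\gamma_j-(1+v)\gamma$ is a constant multiple of $j^{-2}db^2$. Also $j^{-2}|\Delta x_j|^2\to b^2\sum_i|\nabla\xi^i|^4$ uniformly.
\end{proof}

\subsection{Producing a potential by connected sums}
In the rest of this section $n=5$ or $6$. Put
\[
e(u)=|\nabla^2u|^2+(Ric+\mathcal T)(\nabla u,\nabla u)+\tfrac{n-4}2Qu^2 .
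\]
By Bochner's formula, $\int e(u)=\int uPu$ for compactly supported $u$.

A \emph{smooth plug} is a connected complete manifold $E$ which is isometric to $\{|y|>1\}\subset\R^n$ outside a compact domain $E_1$. The \emph{Dirichlet plug} is $E=\R^n$, with all functions required to vanish on $E_1=\{|y|\le1\}$. Let $\mathcal D$ be the space of $H^2_{\rm loc}$ functions with
\[
\int_{|y|>1}|\pa^2u|^2+|y|^{-2}|\pa u|^2+|y|^{-4}u^2<\infty .
\]
Compactly supported functions are dense in $\mathcal D$. We say that a plug has \emph{capacity at least} $\kappa>0$ if
\begin{equation}\label{cap}
\int_Ee(u)>0\quad\text{and}\quad\int_Ee(u)\ge\kappa\alpha^2
\end{equation}
for every $\alpha\in\R$ and every permitted nonzero $u\in\alpha+\mathcal D$.

For the Dirichlet plug, let
\begin{equation}\label{omega}
\omega=1-\tfrac{n-2}2|y|^{4-n}+\tfrac{n-4}2|y|^{2-n}\quad(|y|\ge1),\qquad\omega=0\quad(|y|\le1).
\end{equation}
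Then $\omega\in C^{1,1}$, $0\le\omega\le1$, $\Delta\omega\ge0$, and $\Delta^2\omega=0$ for $|y|>1$. So \eqref{cap} holds with $\kappa=\int(\Delta\omega)^2$.

We need a smooth plug as an auxiliary tool. It comes from a metric for which $P>0$ and the Green function of $P$ has a negative constant term. This term is the mass studied by Humbert--Raulot \cite{HR}, Gursky--Malchiodi \cite{GM} and Hang--Yang \cite{HY}. Their positive mass theorems concern manifolds of positive Yamabe invariant, and the manifold below is not of that kind.

\begin{lem}\label{plug}
There is a smooth plug satisfying \eqref{cap} for some $\kappa>0$.
\end{lem}

\begin{proof}
\emph{Step 1: a positive operator.} By Burger and Sarnak \cite[Corollary 1.3(a)]{BS}, a congruence arithmetic hyperbolic $3$-manifold defined by a quadratic form has first nonzero eigenvalue at least $3/4$. Take nested torsion-free principal congruence subgroups $\Gamma_j$, with trivial intersection, for the form $x_1^2+x_2^2+x_3^2-\sqrt2x_4^2$. The manifolds $B_j=\Gamma_j\backslash\mathbb H^3$ are compact.

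Let $F$ be the flat torus of dimension $n-3$ with frequency lattice $\nu\mathbb Z^{n-3}$, where $\nu=2$ if $n=5$ and $\nu=\sqrt3$ if $n=6$. On $B_j\times F$, the two eigenvalues of $\mathcal T$ and the constant $\frac{n-4}2Q$ are $-\frac7{12},-\frac{13}4,\frac{11}{192}$ if $n=5$, and $-1,-3,\frac{21}{100}$ if $n=6$. So on the Fourier mode $e^{ik\cdot z}$, $z\in F$, the operator $P$ acts as $p_k(-\Delta_{B_j})$, where
\[
p_k(\lambda)=\prod_\pm\big(\lambda-1+(s_k^\pm)^2\big),\qquad
(s_k^\pm)^2=\begin{cases}|k|^2+\frac{17}{24}\pm(\frac83|k|^2+\frac1{36})^{1/2},&n=5,\\[2pt]
|k|^2+\frac12\pm(2|k|^2+\frac1{25})^{1/2},&n=6,\end{cases}
\]
and $s_k^\pm>0$. For $k\ne0$ we have $(s_k^-)^2>1.04$. The roots of $p_0$ are $\frac18,\frac{11}{24}$ if $n=5$ and $\frac3{10},\frac7{10}$ if $n=6$. They lie in $(0,\frac34)$, so $P>0$.

\emph{Step 2: the constant term.} Fix $o\in\mathbb H^3$ and let $G$ be the Green function with pole $(o,0)$. Its restriction to $\{o\}\times F$ is integrable, and $|F|\,G(o,z)=\sum_kg_{k,j}e^{ik\cdot z}$. Here $g_{k,j}$ is the value at $(o,o)$ of the kernel of $p_k(-\Delta_{B_j})^{-1}$.

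On $\mathbb H^3$ the kernel of $(-\Delta-1+s^2)^{-1}$ is $e^{-sd}/(4\pi\sinh d)$. The corresponding diagonal value there is therefore $g_k=1/(4\pi(s_k^++s_k^-))$. We claim that $\sum_k|g_{k,j}-g_k|\to0$ as $j\to\infty$.

For $k\ne0$, the difference $g_{k,j}-g_k$ is the sum of the kernel on $\mathbb H^3$ over the images of $o$ under $\Gamma_j\setminus\{1\}$. The number of images within distance $d$ is $O(e^{2d})$, and $s_k^-\ge\max(1.01,|k|-C)$. So the double series over $k\ne0$ and $\Gamma_1\setminus\{1\}$ converges absolutely, and its subseries for $\Gamma_j$ tends to zero.

The same argument gives convergence of the diagonal values of $(1-\Delta_{B_j})^{-i}$ for each $i\ge2$. All the spectra lie in $\{0\}\cup[\frac34,\infty)$. On this set $(1+\lambda)^2/p_0(\lambda)$ is a uniform limit of polynomials in $(1+\lambda)^{-1}$. Hence $g_{0,j}\to g_0$, and the claim is proved.

Write $|l|^{-1}=\int_0^\infty s^{-1/2}e^{-\pi s|l|^2}ds$ and apply Poisson summation for $s<1$ (Ewald's method). As $z\to0$ we get
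\[
\sum_{k\ne0}\frac{e^{ik\cdot z}}{|k|}=C_1|z|^{4-n}+\frac Z\nu+o(1),\qquad C_1>0,
\]
where
\[
Z=-2-\frac2{n-4}+\sum_{0\ne l\in\mathbb Z^{n-3}}\int_1^\infty\big(s^{-1/2}+s^{(n-6)/2}\big)e^{-\pi s|l|^2}ds .
\]
Since $\sum_{i\in\mathbb Z}e^{-\pi i^2}<1.09$, the last sum is at most $\frac2\pi(1.09^3-1)<0.2$. Thus the constant term of $8\pi|F|\,G(o,z)$ tends to
\[
\mathfrak m=\frac2{s_0^++s_0^-}+\frac Z\nu+\sum_{k\ne0}\Big(\frac2{s_k^++s_k^-}-\frac1{|k|}\Big),
\]
and the series converges absolutely. Put $\mu=|k|^2$. If $n=5$, then
\[
(s_k^++s_k^-)^2=2\mu+\tfrac{17}{12}+2\sqrt{(\mu-\tfrac58)^2+\tfrac1{12}}\ge4\mu ,
\]
so $\mathfrak m<1.2-1.9<0$. If $n=6$ and $\mu\ge3$, then
\[
(s_k^++s_k^-)^2=2\mu+1+2\sqrt{(\mu-\tfrac12)^2-\tfrac1{25}}\ge4\mu\Big(1-\frac3{125\mu^2}\Big).
\]
The series is then at most $\frac3{125}\sum_{k\neq0}|k|^{-5}\le\frac3{125}\,3^{-5/2}\sum_{i\ge1}26\,i^{-3}<0.05$. So $\mathfrak m<1.45-1.6+0.05<0$.

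Fix a large $j$ and put $N=B_j\times F$. Normalize Green functions by $PG=c_n\delta$, where $\Delta^2|x|^{4-n}=c_n\delta$ and $c_n>0$. We have shown that $G(o,z)=|z|^{4-n}+m_*+o(1)$ with $m_*<0$.

\emph{Step 3: flattening near the pole.} Let $\mathcal A$ be the Schouten tensor at the pole. Its eigenvalue $a$ along $F$ is positive, because $R<0$ and $F$ is flat. Multiply the metric by $e^{2v}$, where $v=\frac12\mathcal A(x,x)$ in normal coordinates near the pole. The new metric $g_0$ has zero Ricci curvature at the pole.

Rays in $F$ from the pole remain geodesics, with length $r=|z|(1+\frac a6|z|^2+O(|z|^4))$. The new Green function is $e^{-(n-4)v/2}G$. Along these rays it equals $r^{4-n}+m_0+o(1)$, where $m_0=m_*$ if $n=5$ and $m_0=m_*-a/6$ if $n=6$. So $m_0<0$.

In normal coordinates for $g_0$ we have $(g_0)_{ij}=\delta_{ij}-\frac13W_{ikjl}x^kx^l+O(r^3)$, with $W$ trace-free. For small $\ep>0$ let
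\[
g_\ep=\chi(r/\ep)\,dx^2+(1-\chi(r/\ep))\,g_0 .
\]
Then $g_\ep\to g_0$ in $C^1$, the curvatures stay bounded, and $Q_{g_\ep}=O(\ep^{-2})$ on the ball of radius $\ep$. By the H\"older and Sobolev inequalities, the quadratic forms of $P_\ep=P_{g_\ep}$ converge in norm on $H^2$. In particular $P_\ep>0$ for small $\ep$.

Let $\zeta$ be a smooth positive function off the pole which equals $r^{4-n}$ near it. Then $P_\ep\zeta=c_n\delta+f_\ep$, with $|f_\ep|\le Cr^{3-n}$ uniformly for $\ep\ge0$. Indeed, the only term which could be larger is the one linear in $W$. By orthogonal invariance it is a combination of complete contractions of $W$ with $x$ and $\delta_{ij}$, and all of these vanish.

As $n\le6$, we have $f_\ep\to f_0$ in $L^s$ for some $s>n/4$. Hence $G_\ep=\zeta-P_\ep^{-1}f_\ep$, where the last term is continuous. The value $m_\ep$ of $G_\ep-\zeta$ at the pole satisfies
\[
c_nm_\ep=\int_N\big(f_\ep P_\ep^{-1}f_\ep-\zeta f_\ep\big)\,dv_{g_\ep}\longrightarrow c_nm_0 .
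\]
Fix $\ep>0$ with $P_\ep>0$ and $m_\ep<0$.

\emph{Step 4: the plug.} Let $E$ be $N$ minus the pole, with the metric $\zeta^{4/(n-4)}g_\ep$. Its end is Euclidean in the coordinates $y=x/|x|^2$. By conformal covariance and density, $\int_Ee(u)\ge C^{-1}\int_N(\zeta u)^2$ for $u\in\mathcal D$.

The function $\omega_E=G_\ep/\zeta$ solves $P\omega_E=0$ on $E$, and $\omega_E=1+m_\ep|y|^{4-n}+O(|y|^{3-n})$, with the corresponding bounds on derivatives. Integration by parts gives
\[
\int_Ee(\alpha\omega_E+u)=-c_nm_\ep\alpha^2+\int_Ee(u)\qquad(u\in\mathcal D).
\]
After rescaling, $E$ is the required plug.
\end{proof}

Let $W\ge0$ be continuous on $\T$, and let $E$ be a plug satisfying \eqref{cap}. Divide $\T$ into cubes of side $d$ with centres $x_i$, and define $\ep_i\ge0$ by
\begin{equation}\label{radii}
\kappa\ep_i^{n-4}=W(x_i)d^n .
\end{equation}
Then $\max\ep_i/d\to0$ as $d\to0$. Let $M_d$ be obtained by replacing each ball $B_{\ep_i}(x_i)$ with a copy of $E_1$ scaled by $\ep_i$. Cubes with $\ep_i=0$ are left unchanged. The next lemma is a version of the ``strange term'' of Cioranescu and Murat \cite{CM}.

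\begin{lem}\label{hom}
Let $U$ be continuous on $\T$, and suppose that $\Delta^2+W-U$ has positive second eigenvalue. Set $U=0$ on the inserted pieces. Then, for small $d$, the form $\int_{M_d}e(u)-Uu^2$ is positive definite on a subspace of codimension at most one of the permitted $H^2$ functions.
\end{lem}

\begin{proof}
Let $w$ be a first eigenfunction of $\Delta^2+W-U$. Fix $\delta>0$ so small that
\begin{equation}\label{slack}
(1-2\delta)\int_\T\big(|\pa^2u|^2+Wu^2\big)>\int_\T Uu^2\qquad\text{for }0\ne u\perp w .
\end{equation}
Let $E_L=E_1\cup\{1<|y|\le L\}$, and let $\alpha,\beta$ be the means of $u,\pa u$ on $\{|y|=L\}$. We claim that, for all large $L$,
\begin{equation}\label{local}
\int_{E_L}e(u)\ge(1-\delta)\kappa\alpha^2-L|\beta|^2+L^{-n-3}\int_{E_L}u^2 .
\end{equation}
Put $v=u-\alpha-\beta\cdot y$. The Poincar\'e inequality on $\{L/2<|y|<L\}$ and Hardy's inequality give
\begin{equation}\label{hardy}
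\int_{1<|y|<L}|y|^{-4}v^2+|y|^{-2}|\pa v|^2\le C(n)\int_{1<|y|<L}|\pa^2u|^2 .
\end{equation}
Suppose \eqref{local} fails along a sequence $L\to\infty$. By \eqref{hardy}, the quantity $\alpha^2+|\beta|^2+\|u\|_{H^1(E_1)}^2$ is then nonzero, and we normalize it to be $1$. The last term of \eqref{local} is at most $CL^{-1}(1+\int|\nabla^2u|^2)$. Hence $\int|\nabla^2u|^2$ and $L|\beta|^2$ are bounded. By \eqref{hardy}, a subsequence converges weakly in $H^2_{\rm loc}$ to a nonzero $u\in\alpha+\mathcal D$ with $\int e(u)\le(1-\delta)\kappa\alpha^2$. This contradicts \eqref{cap} and proves \eqref{local}.

Let $O=\T\setminus\bigcup_iB_{L\ep_i}(x_i)$. For $u$ on $M_d$, extend $u|_O$ to $\tilde u\in H^2(\T)$ by \eqref{ext}. Let $\bar\alpha_i,\bar\beta_i$ be the means of $\tilde u,\pa\tilde u$ on the $i$th cube, and let $D_i$ be the $L^2$ norm of $\pa^2\tilde u$ on that cube. Let $\alpha_i,\beta_i$ be the means on $\pa B_{L\ep_i}(x_i)$. Apply the Sobolev--Poincar\'e inequalities on the cube, and the trace inequality on the ball, to $\tilde u-\bar\alpha_i-\bar\beta_i\cdot(x-x_i)$. This gives
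\[
|\alpha_i-\bar\alpha_i|\le C(n)(L\ep_i)^{2-n/2}D_i,\qquad|\beta_i-\bar\beta_i|\le C(n)(L\ep_i)^{1-n/2}D_i .
\]
Rescale \eqref{local} and sum over $i$. The errors containing $D_i$ add up to at most $C_\delta L^{4-n}\int_O|\pa^2u|^2$. So for a fixed large $L$, as $d\to0$,
\begin{align*}
\int_{M_d}e(u)\ge{}&(1-2\delta)\Big[\int_O|\pa^2u|^2+\sum_iW(x_i)d^n\bar\alpha_i^2\Big]\\
&-o(1)\int_\T|\pa\tilde u|^2+(1+\max|U|)\int_{M_d\setminus O}u^2 .
\end{align*}

Suppose that, along a sequence $d\to0$, some $u\ne0$ with $\tilde u\perp w$ has $\int e(u)-Uu^2\le0$. The last inequality shows that $\tilde u\ne0$. It also shows that $\tilde u$ is bounded in $H^2$ once we normalize $\|\tilde u\|_{H^1}=1$. A weak limit is nonzero and orthogonal to $w$. Since $|\T\setminus O|\to0$, lower semicontinuity contradicts \eqref{slack}.
\end{proof}

\subsection{A model on the flat torus}
For $0\le\psi\in H^2(\T)$ put
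\[
\mathcal L\psi=H_0^2\psi-\frac4{n(n-4)}\Big(\Delta\psi+\frac2{n-4}\frac{|\pa\psi|^2}\psi\Big),\qquad
\mathcal S(\psi)=\int_{\{\psi>0\}}(\mathcal L\psi)_+^2\,dx .
\]
If $\psi$ is smooth and positive, then $\mathcal S(\psi)=\int S_+^2dv_g$ for $g=\psi^{4/(n-4)}dx^2$ and the standard embedding. The integrand is at most $C(\psi^2+(\Delta\psi)^2)$, and $\Delta\psi=0$ almost everywhere on $\{\psi=0\}$. So $\mathcal S$ is continuous in $H^2$, by dominated convergence.

Let $I_1=\{1,2,3\}$, $I_2=\{1,4,5\}$, $I_3=\{2,3,4\}$, and
\[
Z_j=\{x\in\T:\ x^i\in\tfrac j4+\mathbb Z\ \text{ for all }i\in I_j\}.
\]
These sets have codimension three and mutual distances at least $\frac14$. Every coordinate direction is tangent to one of them. Let $r$ be the distance to their union, and set
\[
\rho=\ell^{-2},\quad\ep=e^{-1/\rho},\quad\theta_0=\tfrac{n-4}{n-2},\quad\Omega=\{r>\rho\},\quad t=1-\rho\chi(r)/r .
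\]
Define
\[
\psi=t^{9/4}(t+\ep)^{\theta_0-9/4}\ \text{ on }\Omega,\qquad\psi=0\ \text{ elsewhere}.
\]
The following lemma is the central estimate. It uses $\theta_0\le\frac12$, which is the condition $n\le6$.

\begin{lem}\label{model}
For large $\ell$ we have $\mathcal S(\psi)\le C\ell^{n-4}$ and, for all $u\in C_c^\infty(\Omega)$,
\begin{equation}\label{gap}
\int(\Delta(\psi u))^2-u^2\psi\Delta^2\psi\ \ge\ C^{-1}\ell^{-2}\inf_{a\in\R}\int\psi^2(u-a)^2 .
\end{equation}
Here $C$ does not depend on $\ell$.
\end{lem}

\begin{proof}
The function $\varphi=\psi^{1/\theta_0}$ is convex and increasing in $t$, with derivative at most $1$. The function $t$ is harmonic for $r<\frac1{20}$, and $\Delta t=O(\rho)$ elsewhere. Thus $-\Delta\varphi\le C\rho\varphi$, and
\[
\mathcal L\psi=\psi\Big(H_0^2-\frac4{n(n-2)}\frac{\Delta\varphi}\varphi\Big)\le C\ell^{-2}.
\]
This proves the first assertion.

Put $p=\pa u$, $v=\pa\log\psi$ and $B=\pa^2u+v\otimes p+p\otimes v$. The left side of \eqref{gap} equals
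\[
\int|\pa^2(\psi u)|^2-\langle\pa^2\psi,\pa^2(\psi u^2)\rangle=\int\psi^2|B|^2-2\psi\,\pa^2\psi(p,p).
\]
Let
\[
y=\frac\rho{r-\rho},\qquad\mu=\frac12\Big(\frac\rho r\Big)^{1/8},\qquad Y=\chi(r)\,\frac{\frac32y-\mu}r\,\pa r .
\]
Subtract $\dv(\psi^2|p|^2Y)$ from the last integrand. It becomes $\psi^2$ times
\[
\big|B-\tfrac12(p\otimes Y+Y\otimes p)\big|^2+\mathcal B(p),
\]
where
\[
\mathcal B(p)=2(v\cdot p)(Y\cdot p)-\tfrac12(Y\cdot p)^2-\big(\tfrac12|Y|^2+\dv Y\big)|p|^2-2\psi^{-1}\pa^2\psi(p,p).
\]

Consider the region $r\le\frac1{20}$. Let
\[
\theta(t)=t\frac{d\log\psi}{dt}=\theta_0+\Big(\frac94-\theta_0\Big)\frac\ep{t+\ep}\in\Big[\frac13,\frac94\Big].
\]
Then $\theta'\le0$, $v=\theta y\,\pa r/r$, and $-r^2\dv Y=\frac32y^2+\frac78\mu$. The form $r^2\mathcal B$ is diagonal in cylindrical coordinates. Its radial and angular eigenvalues are
\begin{align*}
b_{\rm rad}&=\big(5\theta-2\theta^2-\tfrac34-2t\theta'\big)y^2+\big(3\mu+(4-2\mu)\theta\big)y+\tfrac78\mu-\mu^2,\\
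b_{\rm ang}&=\tfrac38y^2+\big(\tfrac32\mu-2\theta\big)y+\tfrac78\mu-\tfrac12\mu^2 .
\end{align*}
Its axial eigenvalue is $b_{\rm ang}+2\theta y$.

All these eigenvalues are at least $\frac18(y^2+\mu)$. For $b_{\rm rad}$ this follows from $5\theta-2\theta^2-\frac34\ge\frac38$. For $b_{\rm ang}$ it is clear when $y\ge20$. When $y\le20$ we have $t\ge\frac1{21}$, so $2\theta\le1.1$ for large $\ell$. Moreover $\mu=\frac12(1+1/y)^{-1/8}\ge4y/(1+8y)$. Hence
\[
b_{\rm ang}-\tfrac18(y^2+\mu)\ge y\Big(\frac y4+\frac5{4(1+8y)}-\frac7{20}\Big)\ge0 .
\]

For $r\ge\frac1{20}$, the quantities $v$, $Y$ and the coefficients of $\mathcal B$ are $O(\rho^{1/8})$. We conclude that the left side of \eqref{gap} is at least
\begin{equation}\label{coer}
C^{-1}\mathcal N-C\rho^{1/8}\int\psi^2|\pa u|^2,\qquad
\mathcal N=\int\psi^2|\pa^2u|^2+\int_{r<1/20}\psi^2\frac{y^2}{r^2}|\pa u|^2 .
\end{equation}

Next we show that $\int\psi^2|\pa u|^2\le C\mathcal N$. It suffices to do so in one unit lattice cube, with $\mathcal N$ restricted to that cube. Fix $i$ and choose $j$ with $i\notin I_j$. Let $b$ be a fixed bump function of integral one in the variables tangent to $Z_j$. Let $f(r)$ be the $b$-weighted mean of $\pa_iu$ on the cylinder of radius $r$ about $Z_j$.

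Integration by parts in $x^i$ shows that $-f'$ is the mean of $(\pa_ib)\pa_ru$. On each normal $2$-sphere, the mean of $2r^{-1}\pa_ru$ equals the mean of the tangential trace of $\pa^2u$. Therefore
\[
|f'|^2\le C\min\big\{\operatorname{mean}|\pa u|^2,\ r^2\operatorname{mean}|\pa^2u|^2\big\}.
\]
Let $r_\ep$ be the radius at which $t=\ep$. For $r\ge2\rho$ we have $\psi\ge C^{-1}$. For $r_\ep\le r\le2\rho$ we have $\psi^2y^2\ge C^{-1}t^{2\theta_0-2}\ge C^{-1}t^{-1}$. It follows that
\[
\int_{r_\ep}^{1/20}|f'|^2dr+\int_{r_\ep}^{2\rho}\frac{f^2}t\,dr\le C\mathcal N,\qquad
\int_{r_\ep}^{2\rho}\frac{dr}t\ge\rho\log\frac1{2\ep}\ge\frac12 .
\]
Hence $f(\frac1{20})^2\le C\mathcal N$. The part of the cube where $r>\frac1{40}$ is a fixed connected Lipschitz domain. The Poincar\'e inequality now bounds $\int|\pa_iu|^2$ over it by $C\mathcal N$.

The weight $\psi^2r^2$ is nondecreasing in $r$, so
\begin{equation}\label{oned}
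\int_\rho^{1/20}\psi^2r^2\eta^2\,dr\le\int_\rho^{1/20}\psi^2r^2|\eta'|^2\,dr\qquad\text{if }\eta(\tfrac1{20})=0 .
\end{equation}
Applying \eqref{oned} to $\chi(2r)\pa_iu$ extends the bound to the tubes. Thus $\int\psi^2|\pa u|^2\le C\mathcal N$, and for large $\ell$ the lower bound in \eqref{coer} is at least $C^{-1}\int\psi^2|\pa u|^2$.

Finally, the periodic domain $\{r>\frac1{40}\}\subset\T$ has Poincar\'e constant at most $C\ell^2$. Together with \eqref{oned} for $\chi(2r)(u-a)$, this gives \eqref{gap}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\subsection{The case $n=3$}
The product of three circles of radius $\varrho$ is minimal in a round $5$-sphere of radius $\sqrt3\varrho$. For small $\varrho$, realize this sphere as a geodesic sphere of $R^6(c)$. Then $|H|^2+c=1/(3\varrho^2)$, $Q=0$ and $P=\Delta^2$. Hence
\[
\ld_2=\varrho^{-4}=9(|H|^2+c)^2>\tfrac{15}2(|H|^2+c)^2,
\]
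and \eqref{main} fails.

\subsection{The case $n=4$}
Here $C$ denotes constants independent of $\ell$, and $\ep=1/\ell$. In each unit lattice cube of $\T$, with centre $o$, mark the eight points $o\pm\frac14e_i$. Let $r$ be the distance to the marked points, and let $D=\{r\ge\ep\}$. Form $M$ from $D$ by identifying the boundary spheres about $o+\frac14e_i$ and $o-\frac14e_i$ by reflection. Give $M$ the metric
\[
\gamma_0=(1+\ep\chi(r)/r)^4dx^2 .
\]
For $r\le\frac1{20}$ it equals $f^2(ds^2+g_{\mathbb S^3})$, where $s=\log(r/\ep)$ and $f=4\ep\cosh^2(s/2)$. Since $f$ is even in $s$, the metric is smooth on $M$.

In this region the tangential and radial sectional curvatures are $K=4\ep/f^3$ and $-K/2$. Therefore
\[
\tfrac23R\gamma_0-Ric\ge\tfrac K2\gamma_0\ge C^{-1}\ep r^{-3}\gamma_0 .
\]
The squares of the Christoffel symbols are $O(\ep^2r^{-4})=O(\ep r^{-3})$. For $r\ge\frac1{20}$ the metric is $O(\ep)$-close to $dx^2$ in $C^2$. Bochner's formula gives
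\begin{equation}\label{four}
\int_MuPu=\int_M|\nabla^2u|^2+\big(\tfrac23R\gamma_0-Ric\big)(\nabla u,\nabla u)\ge\int_DC^{-1}|\pa^2u|^2-C\ep|\pa u|^2 .
\end{equation}

In one cube, extend $u$ by \eqref{ext}. Write the extension as $\tilde u=l+v$, with $l$ affine and $\|v\|_{H^2}\le C\|\pa^2u\|_{L^2}$. By Hardy's inequality for $\pa v$ and Cauchy--Schwarz, the mean of $v$ on each of the eight spheres is at most $C(\log\ell)^{1/2}\|v\|_{H^2}$ in absolute value. The means of $u$ on identified spheres agree. Hence $|\pa l|\le C(\log\ell)^{1/2}\|\pa^2u\|_{L^2}$.

Summing over the cubes, we get $\int_\T|\pa\tilde u|^2\le C\log\ell\int_D|\pa^2u|^2$. By \eqref{four} and the Poincar\'e inequality on $\T$, for large $\ell$,
\begin{equation}\label{fourgap}
\int_MuPu\ge\frac1{C\ell^2\log\ell}\inf_a\int_D(u-a)^2dx .
\end{equation}
The left side depends only on the conformal class.

Choose $\gamma\in[\gamma_0]$ with $dx^2\le\gamma\le\gamma_0$ and $\gamma=dx^2$ on $\{r>\frac32\ep\}$. Apply Lemma \ref{nash} to the compact set $\{r\ge2\ep\}$. By continuity of eigenvalues, \eqref{fourgap} holds for $\gamma_j$ when $j$ is large, with $2C$ in place of $C$. Let $0\le\beta\le1$ be smooth, equal to $0$ for $r\le3\ep$ and to $1$ for $r\ge4\ep$. Solve
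\[
L_j\varphi_j:=-\tfrac12\Delta_{\gamma_j}\varphi_j+|H_{x_j}|^2\varphi_j=H_0^2\beta .
\]
The maximum principle gives $0<\varphi_j\le1$.

On $\{r\ge2\ep\}$ put $\eta=1-4\ep^2\chi(r)/r^2$. It vanishes at $r=2\ep$, is harmonic for $r<\frac1{20}$, and satisfies $|\Delta\eta|\le C\ep^2$. Also $|\pa\eta|\ge1/(8\ep)$ for $r\le4\ep$. Since $H_0=\pi\ep$, it follows that $L_j(\eta^2)\le CH_0^2\beta$. Hence $\varphi_j\ge\eta^2/C$, and in particular $\varphi_j\ge C^{-1}$ for $r\ge3\ep$.

Let $v$ now be the function in Lemma \ref{nash}. On $\{v>0\}$ the function $\varphi_j$ is subharmonic, and $\int|H_{x_j}|^2\varphi_j=\int H_0^2\beta$ does not depend on $j$. So $\varphi_j\to0$ locally uniformly on $\{v>0\}$. Thus $v\varphi_j^2\le1$ on $M$ for large $j$.

For such $j$, the metric $g=\varphi_j^2\gamma_j$ satisfies $dv_g\le C\,dx$ and $V(M,g)\ge\ell^4/C$. By \eqref{fourgap},
\[
\ld_2(g)V(M,g)\ge\frac{\ell^2}{C\log\ell},\qquad\text{while}\qquad
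\int_MS^2dv_g=\int\frac{H_0^4\beta^2}{\varphi_j^2}\,dx\le C .
\]
For large $\ell$ this gives \eqref{fail2}, and Lemma \ref{lift} applies.

\subsection{The cases $n=5,6$}
Put $q=8/(n-4)$. Given $\ld>0$, consider pairs of nonnegative functions $W\in C^0(\T)$ and $\psi\in H^2\cap C^0(\T)$. Call $(W,\psi)$ \emph{admissible} if
\begin{itemize}
\item[(a)] the second eigenvalue of $\Delta^2+W-\ld\psi^q$ is positive;
\item[(b)] $\ld\int\psi^{2+q}>\int\big((\Delta\psi)^2+W\psi^2\big)+A\,\mathcal S(\psi)$.
\end{itemize}
Both conditions persist under small changes of $\psi\ge0$ in $H^2\cap C^0$. If $W=0$ and $\psi$ is smooth and positive, they imply \eqref{fail2} for $g=\psi^{4/(n-4)}dx^2$. We first find an admissible pair, and then remove $W$ in two steps.

We use the following observation twice. Let $\Omega\subset\T$ be a smooth domain. Suppose continuous functions $W_j\ge0$ increase to $W$ on $\Omega$ and to $+\infty$ off $\overline\Omega$. Suppose also that $\int(\Delta u)^2+(W-\ld\psi^q)u^2$ is positive definite on a hyperplane of $H_0^2(\Omega)$. Then (a) holds for $W_j$ when $j$ is large. Otherwise the spans of the first two eigenfunctions would subconverge, weakly in $H^2$ and strongly in $L^2$, to a two-dimensional subspace of $H^2_0(\Omega)$ on which the form is nonpositive.

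\smallskip
\emph{Step 1: an admissible pair.} Take $\Omega$ and $\psi$ from Lemma \ref{model}. Near $\pa\Omega$, $\psi$ is $(r-\rho)^{9/4}$ times a smooth positive function. So $\psi\in H_0^2(\Omega)$, $\int(\Delta\psi)^2=\int_\Omega\psi\Delta^2\psi$, and
\[
-\Delta^2\psi/\psi\sim\tfrac{135}{256}(r-\rho)^{-4}\qquad\text{as }r\to\rho .
\]
Hence $W=K\psi^q-\Delta^2\psi/\psi$ is nonnegative on $\Omega$ for a large constant $K=K(\ell)$. It satisfies
\[
\int(\Delta\psi)^2+W\psi^2=K\int\psi^{2+q}.
\]
Since $\psi\le1$, inequality \eqref{gap} gives
\[
\int(\Delta u)^2+(W-K\psi^q)u^2\ge C^{-1}\ell^{-2}\inf_a\int\psi^q(u-a\psi)^2
\]
for $u\in C_c^\infty(\Omega)$. By Hardy's inequality this extends to $H_0^2(\Omega)$.

Take $\ld=K+\frac12C^{-1}\ell^{-2}$. The form $\int(\Delta u)^2+(W-\ld\psi^q)u^2$ is then positive definite on the hyperplane $\int\psi^{1+q}u=0$. Moreover, $(\ld-K)\int\psi^{2+q}$ is of order $\ell^{n-2}$, whereas $\mathcal S(\psi)\le C\ell^{n-4}$. So (b) holds for large $\ell$. We fix $\ell$ and $\ld$ from now on.

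Set $W=+\infty$ off $\Omega$ and replace it by $\min(W,j)$. By the observation, we obtain an admissible pair for large $j$. After a small perturbation, $\psi$ is smooth and positive on $\T$.

\smallskip
\emph{Step 2: separating the supports.} Apply Lemma \ref{hom} to the Dirichlet plug, with $\kappa=\int(\Delta\omega)^2$ and $U=\ld\psi^q$. With $\omega$ as in \eqref{omega}, define on the $i$th cube
\[
\omega_d=1-\chi\big(|x-x_i|/d\big)\big[1-\omega\big((x-x_i)/\ep_i\big)\big],
\]
with $\omega_d=1$ if $\ep_i=0$. Then $0\le\omega_d\le1$. By \eqref{radii}, $\Delta\omega_d\ge-Cd^2$, and as $d\to0$,
\[
\omega_d\to1\ \text{in }H^1,\qquad\Delta\omega_d\rightharpoonup0\ \text{in }L^2,\qquad(\Delta\omega_d)^2dx\rightharpoonup W\,dx .
\]
Put $\psi_d=\psi\omega_d$. It follows that
\[
\int(\Delta\psi_d)^2\to\int(\Delta\psi)^2+W\psi^2,\qquad\int\psi_d^{2+q}\to\int\psi^{2+q}.
\]
Also $\mathcal L\psi_d\le\omega_d\mathcal L\psi+C|\pa\omega_d|+Cd^2$, so $\limsup\mathcal S(\psi_d)\le\mathcal S(\psi)$. Thus $(0,\psi_d)$ satisfies (b) for small $d$.

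Since $\psi_d\le\psi$, Lemma \ref{hom} shows that $\int(\Delta u)^2-\ld\psi_d^qu^2$ is positive definite on a hyperplane of the functions vanishing on the balls $B_{\ep_i}(x_i)$. Apply the observation to potentials which are compactly supported in these open balls and increase to $+\infty$ there. They do not affect (b), because $\psi_d=0$ on the balls. After mollifying $\psi_d$, we obtain an admissible pair $(W',\psi')$ with $\psi'$ smooth and
\[
\operatorname{supp}W'\cap\operatorname{supp}\psi'=\emptyset .
\]

\emph{Step 3: replacing the potential by plugs.} Apply Lemma \ref{hom} to $W'$, to $U=\ld(\psi')^q$, and to the smooth plug of Lemma \ref{plug}. For small $d$ the inserted pieces avoid $\operatorname{supp}\psi'$. We get a compact connected manifold $(M,\gamma)$ on which $P_\gamma-\ld(\psi')^q$ has positive second eigenvalue. Here $\psi'$ is extended by zero.

Apply Lemma \ref{nash} to the compact set $\operatorname{supp}\psi'$. The factor $1+v$ equals $1$ on this set. By conformal covariance and continuity, $P_{\gamma_j}-\ld(\psi')^q$ has positive second eigenvalue for large $j$. Fix such a $j$ and let
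\[
g=(\psi'+\ep)^{4/(n-4)}\gamma_j .
\]
For small $\ep>0$, the operator $P_{\gamma_j}-\ld(\psi'+\ep)^q$ still has positive second eigenvalue. This means that $\ld_2(g)>\ld$. As $\ep\to0$,
\begin{gather*}
V(M,g)\to\int_\T(\psi')^{2+q},\qquad\int_MS_+^2dv_g\to\mathcal S(\psi'),\\
\frac{n-4}2\int_MQ_g\,dv_g=\int_M(\psi'+\ep)P_{\gamma_j}(\psi'+\ep)\,dv_{\gamma_j}\to\int_\T(\Delta\psi')^2 .
\end{gather*}
So (b) gives \eqref{fail2} for small $\ep$, and Lemma \ref{lift} provides the required submanifold. The ambient dimension depends only on $n$. \qed

\end{document}
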